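# Diamonds of full loci of covers without the cylinder preimage assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Apisa and Wright proved that if both sides of a generic diamond with connected base are full loci of covers, and cylinders lift to unions of cylinders, then the top is a full locus of covers. Their Strong Diamond Conjecture asks to drop the assumption on cylinders. We drop it for all but the two cylinders being collapsed, unless the base covers one of an explicit finite list of genus zero strata. We also show that some exception is necessary: the conjecture is false as stated, even for double covers.

## 1. Introduction

Orbit closures for the action of $\mathrm{GL}^+(2,\mathbb R)$ on translation surfaces are algebraic and locally linear [EM, EMM, Fil]. We call them invariant subvarieties. An inductive classification needs ways to recognize an invariant subvariety from its boundary. The diamonds of Apisa and Wright [AW24] provide one, and this paper extends their main theorem.

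### 1.1. Diamonds

We use the terminology of [AW24]. Let $X$ be a connected translation surface, possibly with marked points, in an invariant subvariety $\mathcal M$. Let $\mathbf C_1,\mathbf C_2$ be disjoint subequivalence classes of generic cylinders with no common boundary saddle connection. They form a *generic diamond* if collapsing $\mathbf C_i$ gives a surface $X_i$ in a codimension one boundary component $\mathcal M_i$, for $i=1,2$. Collapsing both gives a surface $X_0$ in the *base* $\mathcal M_0$.

An invariant subvariety is a *full locus of covers* if its generic surface covers a half-translation surface $Y$, and all deformations of $Y$ in its stratum lift to the subvariety. Suppose that $\mathcal M_1$ and $\mathcal M_2$ are full loci of covers, with maps $f_i:X_i\to Y_i$.

By [AW24, Theorem 1.1], $\mathcal M$ is a full locus of covers provided that $X_0$ is connected and both $f_i$ satisfy *Assumption CP*: the preimage of every cylinder is a union of cylinders. This assumption fails for covers as basic as the hyperelliptic quotient. The Strong Diamond Conjecture [AW24, Conjecture 8.33] asks only that the closure of $\mathbf C_{i+1}$ on $X_i$ be the preimage of its image (indices are taken mod 2). We use this condition in the following form.

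**Assumption PI.** For $i=1,2$, the closure of $\mathbf C_{i+1}$ on $X_i$ is the preimage of the closure of a generic cylinder $D_{i+1}\subset Y_i$.

Assumption CP implies Assumption PI; see the proofs of [AW24, Lemmas 8.5 and 8.7].

### 1.2. Main results

Call the base *small* if its generic surface is a cover, branched anywhere, of a surface in one of the genus zero strata
$$\mathcal Q(a,b,-1^{a+b+4}),\qquad -1\le b\le a\le 34.$$

**Theorem 1.1.** *Consider a generic diamond with connected base, in which $\mathcal M_1$ and $\mathcal M_2$ are full loci of covers satisfying Assumption PI. If the base is not small, then $\mathcal M$ is a full locus of covers.*

Small bases have rank at most 35. So in rank at least 36, Assumption CP can always be replaced by Assumption PI. The list of exceptions cannot be empty.

**Theorem 1.2.** *The Strong Diamond Conjecture is false. There is a generic diamond with base $\mathcal H(0,0)$, whose sides are full loci of degree two covers satisfying Assumption PI, and whose top is not a full locus of covers.*

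This also answers [AW24, Problem 8.34] negatively. We do not determine which of the other small strata are true exceptions. Nor do we treat disconnected bases, or images of $\mathbf C_{i+1}$ that are not a single generic cylinder.

### 1.3. Additional remarks

**Context.** Theorem 1.1 follows from [AW24] when $f_1$ and $f_2$ agree at the base. In rank at least two they can disagree only over the infinite family of strata $\mathcal Q(a,b,-1^{a+b+4})$, and there Assumption CP is used to force agreement. Our contribution is the analysis of disagreement, in every degree.

The closest earlier result is [AW24, Theorem 1.2], on certain double covers. Diamonds were applied in [AW22, AW23], and cases of the related Quasi-diagonal Conjecture were proved in [Api21, Zha]. We know of no later work on the Strong Diamond Conjecture.

**Techniques.** When the maps disagree, gluing in $\mathbf C_1$ may mix the sheets of $f_1$. A cylinder lifts to a curve visiting many sheets, so it can miss this mixing. A saddle connection lifts one sheet at a time, so we test with saddle connections. Lemma 2.1 produces a tangent vector supported on a collapsing family of them. Its proof combines the monodromy argument of Benirschke, Dozier and Grushevsky [BDG, Theorem 1.2] with symplectic considerations close to [AW23, Section 3].

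Rotating one thin cylinder against the other is inspired by the "attacks" of [AW24]. Our one-cylinder constructions are in the style of [Lan, Zor].

**Organization.** Section 2 proves the twisting lemma and Section 3 collects preliminaries. Section 4 reduces Theorem 1.1 to two cases, treated in Sections 5 and 6. Section 7 proves Theorem 1.2.

**Conventions.** A *zero* has positive order. We write $\Sigma(Y)$ for the set of zeros, poles and marked points of $Y$, and $\mathcal F$ for forgetting marked points. We write $H^1(Y)$ for the tangent space to the stratum of $Y$. Covers are as in [AW24, Definition 3.2]: they send $\Sigma$ into $\Sigma$, and each marked point has a preimage in $\Sigma$.

## 2. Twisting along saddle connections

Let $T$ be the tangent space of an invariant subvariety, whose surfaces may be disconnected. Let $p$ be the map to absolute cohomology, and $\langle\cdot,\cdot\rangle$ the intersection pairing. We use two facts.

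- The space $p(T)$ is symplectic ([AEM]; [AW23, Corollary 3.5]).
- A limit in the WYSIWYG partial compactification lies in a boundary component whose tangent space is the annihilator in $T$ of the vanishing cycles [MW17, CW]. This identification respects the pairing [AW23, Lemma 3.6].

We view the *period* of a path as a functional on $T$. It is *absolute* if it vanishes on $T\cap\ker p$. Equivalently, it equals $\langle\rho,\cdot\rangle$ for some $\rho\in T$.

**Lemma 2.1.** *Let $X_s$ be a path in $\mathcal M$ that converges as $s\to0$. Let $V=\{V_j\}$ be a nonempty set of $\mathcal M$-parallel horizontal saddle connections whose lengths tend to zero. Suppose that all other saddle connections have length bounded below, and that $V$ contains no boundary component of a cylinder.*

*If the period $w$ of $V_1$ is absolute, then there are $\rho\in T$ and numbers $c_j$, not all zero, such that:*

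1. *$\langle\rho,\cdot\rangle$ is a nonzero multiple of $w$;*
2. *$\rho(\delta)=\sum_j c_j\,(\delta\cdot V_j)$ for every relative cycle $\delta$ that avoids the endpoints of the $V_j$.*

*Proof.* Let $\gamma_e$ be the boundary curves of a regular neighborhood of $V$. Their holonomies $r_e$ are real.

We first show that some $r_e$ is nonzero. Write $w=\langle\rho',\cdot\rangle$. Then $w(\rho')=0$, so $\rho'$ is tangent to the boundary component, and it pairs trivially with the tangent space of that component. Hence $\rho'$ is purely relative on the limit surface. So it is a combination of the duals $\gamma_e^*$ and of duals of small loops around other points of $\Sigma$. Therefore the nonzero number $w(\omega)=\langle\rho',\omega\rangle$ is a combination of the $r_e$.

After rescaling, the neighborhoods of $V$ converge to infinite area surfaces made of half-planes. So the pointed curves $X_s$ converge to a stable curve on which exactly the $\gamma_e$ are pinched.

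The closure of $\mathcal M$ in the Hodge bundle over stable pointed curves is algebraic. Take the local branch at the limit that contains our path. In it, take a holomorphic disc through the limit that is not contained in the boundary. The monodromy around this disc is a product of positive powers $n_e$ of the Dehn twists in the $\gamma_e$, and it preserves the tangent space of the branch. The local monodromy group is abelian, so the same multitwist preserves $T$ along our path. Applying it to $\omega$ gives
$$\rho=\sum_e n_er_e\gamma_e^*\in T.$$

Each $\gamma_e$ is a concatenation of the $V_j$, pushed off their endpoints. This gives (2), and shows that $\langle\rho,\cdot\rangle$ is a multiple of $w$. The multiple is nonzero because $\langle\rho,\omega\rangle=\pm\sum n_er_e^2$. In particular $p(\rho)\neq0$, so some $c_j$ is nonzero. ∎

## 3. Preliminaries

### 3.1. Covers

We recall the following from [AW24, Theorem 3.5, Lemma 4.3 and Section 9].

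A connected translation surface that is not a torus cover has a *minimal quotient* $P$. This is a half-translation surface covered, compatibly, by all the others that the surface covers. A generic surface $Y$ in a stratum component of rank at least two is its own minimal quotient unless $\mathcal F(Y)$ lies in a hyperelliptic component. In that case we call $Y$ *hyperelliptic*, and $P$ is its quotient by the hyperelliptic involution $\tau$.

For such $Y$, the surface $P$ lies in some $\mathcal Q(a,b,-1^{a+b+4})$, up to marked points. Call a point of $P$ *special* for $Y$ if its preimages are zeros or poles. There is one special point if $Y$ is Abelian. Otherwise there are two, of orders $a$ and $b$. The special points include all zeros of $P$, and they determine the double cover.

Marked points of $Y$ are free, so none is fixed by $\tau$ and no two are exchanged. Hence a non-special pole of $P$ is a branch point with no preimage in $\Sigma(Y)$. A non-special marked point has two preimages, only one of which is in $\Sigma(Y)$.

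**Lemma 3.1.** *Suppose $\mathcal M$ has rank at least two, and its generic surface covers a surface $Z$ such that $\mathcal F(Z)$ is generic in a stratum component or in a hyperelliptic locus. Then $\mathcal M$ is a full locus of covers.*

*Proof.* The minimal quotient, without marked points, is generic in a non-hyperelliptic stratum component. Mark on it the image of $\Sigma(X)$. Such a component has no periodic points ([Api20]; [AW21, Theorem 1.4]). Any other relation among marked points would come from a further quotient [AW21, Theorem 1.3]. So the marked points are free. ∎

### 3.2. Strata

The first three facts are due to Masur and Zorich [MZ], or follow from their work; see [AW24, Section 4 and Remark 6.2].

**(S1)** Collapse a generic cylinder $D$ so that the surface degenerates, and let $s$ be its image. One of the following holds.

- $D$ is a simple cylinder or simple envelope, and $s$ is one saddle connection.
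- $D$ is half-simple. Then $s$ is two saddle connections, meeting at angle $\pi$ on the side where $D$ had a single boundary saddle connection.
- $D$ is a complex envelope, and $s$ is two saddle connections ending at poles, whose complement has trivial holonomy.
- The collapse changes nontrivial holonomy to trivial holonomy.

**(S2)** Two generically parallel saddle connections cut off a subsurface with trivial holonomy. In genus zero this is a cylinder, so they have no common endpoint.

**(S3)** In an unmarked hyperelliptic component of rank at least two, $\tau$ preserves each generic cylinder. It acts by translation on those that are not simple.

**(S4)** In genus $g\geq5$, each stratum of quadratic differentials has exactly one non-hyperelliptic component. The stratum $\mathcal Q(4g-4)$ has no hyperelliptic component [Lan].

**Lemma 3.2.** *Let $g\geq10$. Take a vertex with $4g-2$ cyclically ordered prongs, and join at most three pairs of them by edges. Suppose each face of this ribbon graph contains an unpaired prong.*

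*Then the graph extends to the horizontal critical graph of a one-cylinder surface in $\mathcal Q(4g-4)$. The given edges have independent periods. They can be made arbitrarily short while the other edges stay long.*

*Proof.* There are at most four faces. Join the face with the most unpaired prongs to each of the others by a new edge. There is now one face, so the number of edges is even, and the number of unpaired prongs is $2$ mod $4$.

Add an edge that divides the face in two, leaving a positive multiple of four unpaired prongs in each. Join these in consecutive groups of four, in the pattern $xyxy$. This keeps two faces, each containing both sides of some new edge. By adjusting those two edges we can equalize the lengths of the faces, whatever the other lengths are. Glue a cylinder between the faces. The holonomy is nontrivial because an edge occurs twice on one boundary component. ∎

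### 3.3. Short sides

Let $\Gamma$ be a union of segments on a surface $Z$, meeting only at endpoints. Cutting along $\Gamma$ creates *sides* and *corners*. Assume all corners have angle at least $\pi$.

Suppose that $Z$ converges to $Y$ as $\Gamma$ shrinks, and that nothing else degenerates. The rays perpendicular to a side converge to a separatrix on $Y$, which we call the *position* of the side. If $\Gamma$ is vertical, the positions are horizontal prongs. The sides with a given position then form a vertical segment, the *stack* at that prong.

**Lemma 3.3.** *The following deformations exist when $\Gamma$ is short enough.*

1. *Any path in the stratum of $Y$ can be followed by $Z$, using classes that vanish on $\Gamma$ and leaving a neighborhood of $\Gamma$ unchanged. Angles between positions are preserved.*
2. *Suppose $\Gamma=\Gamma_1\cup\Gamma_2$, and a class $\xi$ vanishes on $\Gamma_2$ and is a nonzero multiple of holonomy on $\Gamma_1$. By adding multiples of $\xi$ we can rotate $\Gamma_1$ and its positions, so long as no position passes another.*

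*Proof.* Triangulate $Y$. The cut surface is a union of polygons close to these triangles, with the short sides inserted at their vertices. The corner between consecutive sides has angle $\pi$ plus the angle between their positions. The polygons remain nondegenerate while the triangles do and the corners have angle at least $\pi$. Finitely many triangulations suffice along a compact path. Compare [MW17, Proposition 2.6]. ∎

In particular, rotating $Y$ through $k\pi$ shifts every position by $k$ prongs.

We will choose $Y$ to have a few very short horizontal saddle connections. On $Z$, each gives a thin horizontal strip between the stacks at its ends, which we call a *lane*. We will fix $\Gamma$ and the imaginary parts of their periods, and send the real parts to zero.

In every application, a horizontal trajectory passes through boundedly many lanes before it travels a definite distance. So the surfaces converge, no closed geodesic shrinks, and the saddle connections that shrink are exactly the horizontal ones contained in lanes. To apply Lemma 2.1 it suffices to list these and check that their period is absolute.

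## 4. The base of the diamond

Assume the hypotheses of Theorem 1.1. Since the base is not small, it has rank at least two. Let $T,T_1,T_2,T_0$ be the four tangent spaces, and let $\xi_i$ be the standard shear in $\mathbf C_i$. Then
$$T_1=T_0\oplus\mathbb C\xi_2,\qquad T_2=T_0\oplus\mathbb C\xi_1,\qquad T=T_1+T_2.$$

Collapsing $D_{i+1}$ gives a cover $g_i:X_0\to Y_i'$. Let $s_{i+1}\subset Y_i'$ be the image of $D_{i+1}$, and put $S_{i+1}=g_i^{-1}(s_{i+1})$. We retain only the following properties.

- Each $f_i$ exhibits $\mathcal M_i$ as a full locus of covers, and $D_{i+1}$ is a generic cylinder.
- $S_1\cap S_2\subset\Sigma(X_0)$, and $X$ is obtained from $X_0$ by inserting the preimage of each $D_i$ along $S_i$.

Call such data a *presentation* of the diamond. We may perturb $X_0$ to be generic in $\mathcal M_0$, and may make each $D_i$ as thin as we like.

**Lemma 4.1.** *If $g_1$ and $g_2$ have the same fibers in some presentation, then $\mathcal M$ is a full locus of covers.*

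*Proof.* This is the argument of [AW24, Lemma 8.5]. Insert $D_1$ and $D_2$ into $Y_1'=Y_2'$ to get a surface $Z$ covered by $X$. It lies in a generic diamond whose sides are stratum components. By [AW24, Corollary 4.12, Proposition 5.1 and Theorem 7.5], $\mathcal F(Z)$ is generic in a stratum component or a hyperelliptic locus. Apply Lemma 3.1. ∎

Let $P$ be the minimal quotient of $X_0$. Each map $Y_i'\to P$ has degree one or two. Choose a presentation minimizing the sum of these degrees. By Lemma 4.1, **we assume from now on that $g_1$ and $g_2$ have different fibers.**

Then some $Y_i'$ is hyperelliptic. So $P$ has genus zero, and its largest zero has order $a\geq35$. We also use $a$ to denote that point.

The map
$$X_0\longrightarrow Y_1'\times_PY_2' \tag{4.1}$$
is surjective. Indeed, either one factor is $P$ or the factors are non-isomorphic double covers, so the fiber product is irreducible.

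The next three lemmas also hold with the indices exchanged.

**Lemma 4.2.** *The cylinder $D_2$ is a simple cylinder or simple envelope. If $Y_1'\neq P$, then $\tau s_2\ne s_2$. If $Y_1$ is hyperelliptic, then $D_2$ is a simple cylinder with a marked point on its boundary.*

*Proof.* The last case of (S1) is impossible, since the connected surface $X_0$ would surject onto a disconnected holonomy double cover.

Suppose $Y_1'=P$. Then (S2) excludes a half-simple cylinder. A complex envelope is excluded because $P$ has poles in the complement of $s_2$.

Suppose $Y_1$ is hyperelliptic. If $D_2$ were $\tau$-invariant, then replacing $Y_1$ by $Y_1/\tau$ would contradict minimality. So by (S3), $D_2$ is a proper part of a simple cylinder of $\mathcal F(Y_1)$. This gives all the claims.

Finally suppose that $Y_1'$ is hyperelliptic and $Y_1$ is not.

If $D_2$ is half-simple, then by (S2) the two saddle connections of $s_2$ have the same image in $P$. That image is a loop with angle $\pi$ on one side. So both corners on the corresponding side of $s_2$ have angle $\pi$, and that boundary of $D_2$ is a loop at a marked point. Then $\mathcal F(Y_1)$ and $\mathcal F(Y_1')$ lie in the same component, a contradiction.

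If $D_2$ is a complex envelope, its two saddle connections end at the two poles of $Y_1'$. They are exchanged by $\tau$, which therefore extends to $Y_1$, a contradiction.

So $s_2$ is one saddle connection. If it were invariant, then either $\tau$ would extend over the simple cylinder $D_2$, or inserting $D_2$ would only add a marked point. Both are contradictions. ∎

Let $e_i\subset P$ be the image of $s_i$. By genericity it is a saddle connection. By (4.1), $e_1$ and $e_2$ meet only at endpoints, and $g_1(S_1)$ is the full preimage of $e_1$.

Let $\nu_i$ be the perpendicular cross curve of $D_i$ that collapses, and let $\Gamma_i\subset X$ be its preimage. The ends of $e_i$ at which $\nu_i$ collapses are its *feet*. A simple cylinder gives two feet. An envelope gives one, and the other end of $e_i$ is a pole.

**Lemma 4.3.** *Suppose $Y_1'\neq P$. Then either the feet of $e_1$ are special for $Y_1'$, or $\nu_1$ joins two marked points and $e_1$ is a closed geodesic through a non-special marked point.*

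*Proof.* A foot has a preimage in $\Sigma(X_0)$, so it is not a non-special pole. Suppose it is a non-special marked point. If an endpoint of $\nu_1$ were a zero, then all $g_2$-preimages of the corresponding end of $s_1$ would lie in $\Sigma(X_0)$. By (4.1), both preimages of the foot in $Y_1'$ would be marked, which is impossible. Since the foot is not a pole, both endpoints of $\nu_1$ are marked points. ∎

**Lemma 4.4.** *Suppose $Y_1$ is hyperelliptic. Then $s_2$ is a loop at a zero, and $D_1$ is an envelope. The preimage of $e_1$ in $Y_1$ is a single saddle connection, joining a zero to the marked point $q$ on the boundary of $D_2$.*

*Proof.* Suppose that no lift of $e_1$ ends at a marked point on the boundary of $D_2$. The preimage of $e_1$ in $Y_1'$ is $\tau$-invariant. So when $D_2$ is thin, the lifts of $e_1$ meet the closure of $D_2\cup\tau D_2$ only at zeros. Then $Y_1/\tau$ and the image of $D_2$ give a presentation, after a small change of $X_0$. This contradicts minimality.

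So a lift of $e_1$ ends at such a marked point $q$. Hence the vertex of the loop $e_2$ is a foot of $e_1$. In the second case of Lemma 4.3, $e_1$ and $e_2$ would be closed curves on a sphere crossing exactly once. So the feet of $e_1$ are special, and $s_2$ is a loop at a zero.

Outside $D_2$ the point $q$ has angle $\pi$, so only one end of a lift of $e_1$ reaches $q$. If $e_1$ had two distinct lifts, their periods would agree on $T_1=T_0\oplus\mathbb C\xi_2$. But moving $q$ changes only one of them. So there is a single lift. Thus $e_1$ ends at a non-special pole, which is not a foot, and $D_1$ is an envelope. ∎

## 5. Diamonds with two double covers at the base

**Proposition 5.1.** *At least one of $Y_1'$ and $Y_2'$ equals $P$.*

We suppose otherwise throughout this section. By Lemmas 4.2 and 4.4, at most one $Y_i$ is hyperelliptic.

The two double covers have different sets of special points, so $a$ is the only zero of $P$. We claim that all feet are at $a$. The second case of Lemma 4.3 is excluded by Lemma 4.4 applied to $Y_2$. So a foot $y$ of $e_1$ is special for $Y_1'$. If $y$ is a pole, it has a preimage in $\Sigma(X_0)$. If not, all its preimages in $X_0$ are zeros. Either way $y$ is also special for $Y_2'$, which forces $y=a$. The same applies to $e_2$.

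### 5.1. A test loop

Make both cylinders thin, and take $\Gamma=\Gamma_1\cup\Gamma_2$ in Section 3.3. In this section, the two collinear sides at the foot of an envelope count as one side. The sides of $\Gamma_i$ have period $\pm t_i$, where $t_i$ is a functional with kernel $T_i$. Their positions lie over prongs at $a$, which we continue to call feet as we deform.

Genus zero strata with labeled points are connected. So Lemma 3.3 lets us take $P$ to be the following surface. Glue a convex pentagon to a convex $(a+1)$-gon along a very short horizontal edge $\ell$, and fold every other edge at its midpoint. Put the marked points in the second polygon, and arrange that the four poles of the pentagon are special for neither cover.

The loop $\ell$ has angle $3\pi$ on the side of the pentagon. Number the horizontal prongs in this sector $0,1,2,3$.

Each $Y_i'$ has two sheets over the sector. So each lift of the sector to $X_0$ has a *type* $(\epsilon_1,\epsilon_2)\in\{\pm\}^2$. All four types occur, by (4.1). A foot of $e_1$ carries a side for exactly one value of $\epsilon_2$. A foot of $e_2$ carries a side for exactly one value of $\epsilon_1$.

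A *lift of $\ell$* on $X$ is a saddle connection in a lane over $\ell$. It joins corners in sectors of the same type, since $\ell$ encloses four branch points of each cover.

The preimage of the pentagon in $Y_2$ has trivial holonomy. Its boundary consists of two lifts of $\ell$ and the sides of $\Gamma_1$ that they enclose. Stokes' theorem gives the following.

**(5.1)** *Take two lifts of $\ell$ with different $\epsilon_2$, the first of which encloses no side of $\Gamma_1$. On $T_2$, their periods differ by the sum of the sides of $\Gamma_1$ enclosed by the second. The same holds with the indices exchanged.*

**Lemma 5.2.** *There is no degeneration as in Lemma 2.1, with $w$ absolute, in which $V$ consists of lifts of $\ell$ of a single type.*

*Proof.* Let $\delta$ be an arc crossing $\ell$ once and joining two poles that are special for neither cover. Its preimage in $Y_i$ is one closed curve. Its preimage in $X$ is a union of closed curves. Divided by their degrees, these all have the same period on $T_1$ and on $T_2$, and hence on $T$.

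Each such curve crosses lanes of two opposite types, $\pm(\epsilon_1,\epsilon_2)$. So one of them misses $V$. The vector $\rho$ of Lemma 2.1 vanishes on that curve, and hence on all of them.

Let $\eta\in T_0$ be the sum of their duals, which is the pullback of the dual of the curve in $Y_1'$. Then $\langle\rho,\eta\rangle=0$. But $w(\eta)\neq0$, because $\delta$ crosses $\ell$ once. This contradicts Lemma 2.1(1). ∎

### 5.2. Proof of Proposition 5.1

**Case 1: neither $Y_i$ is hyperelliptic.** Rotate $\Gamma_1$ counterclockwise until a foot $u$ of $e_1$ is about to meet a foot $v$ of $e_2$. We will then rotate $P$ and straighten both $\Gamma_i$ to be vertical, so that $u$ and $v$ are the only feet at prongs $1$ and $2$.

- If $e_1$ has another foot at angle $\pi$ after $u$, put $u$ and $v$ at prong $2$.
- If $e_2$ has another foot at angle $\pi$ before $v$, put $u$ and $v$ at prong $1$.
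- Otherwise put $u$ at prong $1$ and $v$ at prong $2$.

The first two conditions cannot both hold, since loops on a sphere that meet only at $a$ have unlinked ends. Label the sheets so that $+$ means the side at $u$ or $v$ is present.

Consider the lifts of type $(-,-)$ that enclose no side. They have a common period $w$. They concatenate into closed curves, so $w$ is absolute. By (5.1), every lift has period $w+m_1t_1+m_2t_2$ with $m_i$ rational.

We claim that $m_1\neq0$ when $\epsilon_2=+$. Such a lift encloses the side at $u$, and at most one more side of $\Gamma_1$, at angle $\pi$ or $2\pi$ from it. At angle $2\pi$ the two sides add. At angle $\pi$ they cannot be on the same sheet, since then $D_1$ would have a marked point on its boundary and $Y_2$ would be hyperelliptic. Likewise $m_2\neq0$ when $\epsilon_1=+$.

Give the sides of $\Gamma_1$ and $\Gamma_2$ incommensurable lengths, and send $w$ to zero through real values. A trajectory that leaves a lane through a side emerges at prong $1$ or $2$, so it does not enter another lane. Hence only lifts with $m_1=m_2=0$ shrink. These have type $(-,-)$, contradicting Lemma 5.2.

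**Case 2: $Y_2$ is hyperelliptic.** By Lemmas 4.2 and 4.4, $D_1$ has a marked point $q$ on its boundary, and the feet $u,u'$ of $e_1$ make angle $\pi$. Their sides lie on the same sheet $\epsilon_2=+$, and they cancel. The only foot $v$ of $e_2$ lies between them, with its side on the sheet $\epsilon_1=+$.

The functional $t_2$ is absolute. To see this, let $\psi\in T_2$ move $q$. It pairs trivially with $T_2$. The core curves over $D_2$ are concatenations of lifts of the saddle connection in Lemma 4.4, whose holonomy $\psi$ changes. So $\langle\psi,\xi_2\rangle\neq0$, and $\langle\psi,\cdot\rangle$ is a nonzero multiple of $t_2$.

Put $u$ and $v$ at prong $1$, and $u'$ at prong $2$. By (5.1), lifts with $\epsilon_1=-$ have a common period $w$, which is absolute as before. Lifts with $\epsilon_1=+$ have period $w+t_2$, after fixing the sign of $t_2$.

Now make $\Gamma_2$ much shorter than $\Gamma_1$. On $Y_2$, the point $q$ is close to a zero and lies inside the sector on the sheet $\epsilon_2=+$. Using Lemma 3.3(1) for $\Gamma_2$, move $q$ around this zero through angle $3\pi$, so that it leaves the sector.

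The lifts of $\ell$ with $\epsilon_2=+$ now pass on the other side of $q$. They no longer enclose the sides at $u,v,u'$, so they all have period $w$. The other lifts are unchanged. Thus the lifts with the absolute period $w+t_2$ are exactly those of type $(+,-)$. Sending this period to zero through real values contradicts Lemma 5.2. ∎

## 6. Diamonds with one double cover at the base

We may now assume that $Y_2'=P$ and $Y_1'\neq P$. Rotate so that $\Gamma_1$ is vertical.

### 6.1. Pure and mixed gluings

Cutting $Y_2$ along $\nu_1$ creates two sides, $\alpha$ and $\beta$. The interior of the cut surface is homeomorphic to $P$ minus the feet of $e_1$. So $Y_1'\to P$ induces a double cover of it. Insert $D_2$ into this double cover along $s_2$. The result is a surface $Z^\circ$ with four sides $\alpha_1,\alpha_2,\beta_1,\beta_2$.

Let $X^\circ$ be $X$ cut along $\Gamma_1$. It covers $Z^\circ$, and it is connected because $X_1$ is. In $X$, each lift of an $\alpha_j$ is glued to a lift of some $\beta_k$. If this happens $n_{jk}$ times, then counting lifts gives
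$$n_{11}=n_{22},\qquad n_{12}=n_{21}.$$

Choose the labels so that $n_{11}>0$. Call the gluing *pure* if $n_{12}=0$, and *mixed* otherwise.

Glue $\alpha_1$ to $\beta_1$ and $\alpha_2$ to $\beta_2$. This gives a closed surface $Z$ with two vertical segments $E_1,E_2$, whose endpoints we mark. If the gluing is pure, then $X$ covers $Z$.

Suppose the second case of Lemma 4.3 holds. Over the unmarked preimage of the foot, the edges of $\Gamma_1$ have regular endpoints, so they are glued trivially. Hence the gluing is pure, and $\mathcal F(Z)$ is generic in the stratum of $\mathcal F(Y_1)$. Lemma 3.1 then applies.

So we assume that the feet of $e_1$ are special. Then shrinking $E_1$ and $E_2$ takes $Z$ to $Y_1$. Put
$$\mathcal T=\{v\in H^1(Z): v(E_1)=v(E_2)\}.$$
Classes in $\mathcal T$ pull back to $X$ even when the gluing is mixed. The space $\mathcal T$ is spanned by $H^1(Y_1)$ and the shear over $D_1$, so its pullback is $T$. Thus every deformation of $Z$ along which $E_1$ and $E_2$ persist with equal holonomy gives a path in $\mathcal M$. Pullback multiplies the intersection pairing by a positive constant, since the pairing is a sum over triangles.

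**Lemma 6.1.** *If $Y_1$ is Abelian, or if the gluing is pure and some $E_j$ has a regular endpoint, then $\mathcal M$ is a full locus of covers.*

*Proof.* Suppose $Y_1$ is Abelian. Then $\beta_1$ and $\beta_2$ face opposite directions, since $\tau$ has derivative $-1$. As $X$ is a translation surface, the gluing is pure and $Z$ is Abelian. The orbit closure of $Z$ has codimension at most one, so it has full rank. By [MW18], after forgetting marked points it is a stratum component or a hyperelliptic locus.

In the second case, moving the regular endpoint changes $v(E_1)-v(E_2)$ without changing $\mathcal F(Z)$. Indeed, either that point is an endpoint of just one $E_j$, or it lies over a pole and moving it lengthens one segment and shortens the other. So $\mathcal F(Z)$ is generic in its stratum.

In both cases Lemma 3.1 applies. ∎

From now on, $Y_1$ has nontrivial holonomy.

**Lemma 6.2.** *We have $p(\mathcal T)=p(H^1(Z))$.*

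*Proof.* Otherwise $\mathcal T$ is the kernel of $\langle u,\cdot\rangle$ for some $u$ with $p(u)\neq0$. Then $u\in\mathcal T$, and its pullback pairs trivially with $T$. So the pullback is the coboundary of a function on the vertices of $X$.

Since $X^\circ$ is connected, this function descends to the vertices of the holonomy double cover of $Z^\circ$. After adding a constant, it is anti-invariant. Since $n_{11}$ and $n_{22}$ are positive, its values match across the lifts of $E_1$ and $E_2$. Hence $p(u)=0$, a contradiction. ∎

The next lemma may be applied after collapsing a loop of $Z$ that is disjoint from the interiors of the $E_j$, and whose lifts are saddle connections of $X$. We then keep the same notation for the limit surfaces. By Section 2, the tangent space to the boundary component is again the pullback of $\mathcal T$.

**Lemma 6.3.** *Suppose $p(\mathcal T)=p(H^1(Z))$. Let $\sigma$ be a horizontal loop with trivial linear holonomy, based at a zero $z$ in the interior of $Z^\circ$, that crosses $E_1$ once and misses $E_2$. Suppose also that:*

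1. *$\sigma$ can be shrunk as in Section 3.3, so that only its lifts shrink on $X$;*
2. *some path $\delta$ in $Z^\circ\setminus\{z\}$ crosses $\sigma$ once, and all lifts of its endpoints are in $\Sigma(X)$.*

*Then the period of $\sigma$ is absolute, and the gluing is pure.*

*Proof.* Let $v\in\mathcal T$ have purely relative pullback. It pairs trivially with $\mathcal T$, so $p(v)=0$ and $v(\sigma)=0$. Thus the period is absolute.

The loop $\sigma$ has one lift $V_j$ for each gluing of a lift of $\alpha_1$ to a lift of $\beta_1$. Take $\rho$ and $c_j$ from Lemma 2.1. Since $\rho$ is a pullback, it has the same value, up to sign, on all lifts of $\delta$.

Each lift of $\delta$ crosses one lift of a fixed half of $\sigma\setminus E_1$. The value of $\rho$ is $\pm c_j$ if that half belongs to $V_j$, and zero if it belongs to no $V_j$. If the gluing is mixed, the second possibility occurs. Then all $c_j$ vanish, a contradiction. ∎

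### 6.2. When $Y_1$ is not hyperelliptic

**Proposition 6.4.** *If $Y_1$ is not hyperelliptic, then the gluing is pure and some $E_j$ has a regular endpoint.*

*Proof.* We move $Y_1$ near the minimal stratum, where Lemma 3.2 will let us construct $\sigma$.

**Step 1: finding room.** The surface $Y_1'$ has two zeros of order $a$ or one of order $2a+2$. Inserting $D_2$ splits at most one point in two. So $Y_1$ has a zero of order at least $35$. It has at most six zeros and poles, and genus $g\geq10$.

That zero has at least $37$ horizontal prongs, and at most four carry sides. So nine consecutive prongs carry none. We call them the *window*.

Take the graph of Lemma 3.2 with no prescribed edges. Expand its vertex into a short planar tree whose vertices have the valences required by the stratum of $Y_1$. We use a star centered at a largest zero, with the marked points along one extra branch. We make the tree edges consecutive at each vertex.

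The resulting surface degenerates to $\mathcal Q(4g-4)$ when the tree is contracted, so it is not hyperelliptic. By (S4), it lies in the component of $Y_1$. Using Lemma 3.3, move $Y_1$ to this surface, with the tree vertical. Rotate by a multiple of $\pi$ so that no prong of the window is adjacent to a tree edge.

Now regard the tree together with $E_1\cup E_2$ as a short vertical graph on $Z$. Its contraction lies in the connected stratum $\mathcal Q(4g-4)$. The window has empty stacks. Number its prongs $0,\ldots,8$.

**Step 2: constructing $\sigma$.** We prescribe three short horizontal saddle connections. The first, $\sigma_0$, joins prongs $0$ and $7$. The other two depend on the positions of $\alpha_1$ and $\beta_1$.

*Different positions.* Join prong $2$ to the position of $\alpha_1$, and prong $5$ to that of $\beta_1$. Choose the imaginary parts so that the rays from prongs $2$ and $5$ hit the midpoints of these sides.

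*Equal positions.* Join prong $2$ to the common position, and aim its ray at the midpoint of $\alpha_1$. The ray returns from $\beta_1$ along the same lane at a different height. It passes the vertex and leaves along prong $1$ or $3$. Numbering the window in the other direction if necessary, we may assume it leaves along $3$. Join prong $3$ to prong $5$, and choose the imaginary part so that the ray ends at the vertex.

In both cases each face contains an unpaired prong of the window. So Lemmas 3.2 and 3.3 realize the configuration. We obtain a horizontal loop $\sigma$ from prong $2$ to prong $5$ that crosses $E_1$ once and misses $E_2$.

Collapse $\sigma_0$. The prongs $1,\ldots,6$ now form a zero $z$ of angle $6\pi$ in the interior of $Z^\circ$. The other side of $\sigma_0$ gives a different point $y$, all of whose lifts are in $\Sigma(X)$.

The loop $\sigma_0$ had angle $7\pi$, so it had trivial holonomy. Thus every purely relative class of $H^1(Z)$ survives the collapse, and the conclusion of Lemma 6.2 still holds. The loop $\sigma$ has angle $3\pi$, so it also has trivial holonomy.

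**Step 3: the gluing is pure.** We list the horizontal saddle connections in the lanes on $X$.

The rays over prongs $2$ and $5$ reach the midpoints of lifts of $\alpha_1$ and $\beta_1$. They then either complete a lift of $\sigma$ or emerge from a lift of $\beta_2$ or $\alpha_2$. In the second case they are outside the lanes, or at the wrong height to hit a lift of $z$. They leave the lanes without meeting a vertex. So does any ray from a corner of a stack, and so do the remaining rays from lifts of $z$. This proves condition (1) of Lemma 6.3.

The complement of $\sigma$ in $Z^\circ$ is connected, because the surface in Lemma 3.2 has one cylinder. So some path from $y$ to itself crosses $\sigma$ once. Lemma 6.3 shows that the gluing is pure.

**Step 4: some endpoint is regular.** Suppose all endpoints of $E_1$ and $E_2$ on the original $Z$ are zeros or poles. Since $X$ covers $Z$, the orbit closure of $Z$ has tangent space $\mathcal T$.

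Repeat the construction with $X$ replaced by the holonomy double cover of $Z$, with the preimages of poles marked. The vector $\rho$ vanishes on the lifts of $E_2$, which miss $V$. So it vanishes on the lifts of $E_1$. Each of these crosses exactly one $V_j$, and every $V_j$ occurs. Hence all $c_j$ vanish, a contradiction. ∎

### 6.3. When $Y_1$ is hyperelliptic

**Proposition 6.5.** *If $Y_1$ is hyperelliptic, then $\mathcal M$ is a full locus of covers.*

*Proof.* By Lemma 4.4, $Z^\circ$ is $Y_1$ with a rectangle inserted along a saddle connection from $q$ to a zero $y$. Each free end of the rectangle consists of two of the four sides. The two ways of closing $Z^\circ$ turn the rectangle into a simple cylinder or a complex envelope.

Suppose the gluing is pure. For a simple cylinder, the common endpoint of $E_1$ and $E_2$ is regular, and Lemma 6.1 applies. For a complex envelope, we use [AW24, Theorem 6.1]: if collapsing a generic complex envelope gives a stratum component, then up to marked points the subvariety is a stratum component or a hyperelliptic locus. Lemma 3.1 applies.

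Suppose the gluing is mixed. Choose the labels so that $Z$ has the simple cylinder, with $\alpha_1$ at $q$ and $\beta_1$ at $y$. Moving the regular endpoint is a purely relative class outside $\mathcal T$. So $p(\mathcal T)=p(H^1(Z))$, and this persists after collapsing a loop.

We next arrange a short horizontal saddle connection $c$ on $Y_1$, from the position of $\beta_1$ to a zero $z\neq y$ of order at least $a-1$.

- If $y$ lies over the special point other than $a$, move that point close to $a$. Take $c$ to be a lift of the short segment between them.
- If $y$ lies over $a$ and $a$ is odd, move a non-special pole close to $a$. The short segment lifts to a saddle connection $c$ from $y$ to $z=\tau y$.
- If $y$ lies over $a$ and $a$ is even, the same lift is a loop. Rotate its ends away from the position of $\beta_1$, and collapse it. This replaces $a$ by $a-1$, and we use the previous item.

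In each case a rotation aligns $c$ with the position of $\beta_1$.

Move $q$ close to $z$, along a prong at angle $3\pi$ from $c$, with its stack facing $z$. We can arrange this because $Y_1$ has nontrivial holonomy. Choose the imaginary parts so that there is a horizontal loop $\sigma$ from $z$, through $E_1$, and back along $c$. Let it divide $E_1$ in an irrational ratio.

The loop has angle $3\pi$, so it has trivial holonomy. A ray that emerges from $\alpha_2$ or $\beta_2$, or from a corner, misses $z$ and leaves the lanes. If $\tau c\neq c$, its period differs from that of $c$ by a rational multiple of the period of $E_1$. So its lane contains no horizontal saddle connection. Its ends are at angle at least $2\pi$ from those of the other lanes. Thus condition (1) of Lemma 6.3 holds.

For condition (2), let $\delta$ be the free end of the rectangle at $q$. Its endpoints lie at a corner of angle $3\pi$, so all their lifts are zeros. Lemma 6.3 now contradicts the assumption that the gluing is mixed. ∎

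*Proof of Theorem 1.1.* By Lemma 4.1 and Proposition 5.1, it remains to treat the setting of this section. Lemma 6.1 handles Abelian $Y_1$. Otherwise we use Proposition 6.5, or Proposition 6.4 followed by Lemma 6.1. ∎

## 7. A counterexample in rank one

*Proof of Theorem 1.2.* Let $\mathcal M\subset\mathcal H(0^6)$ be the five-dimensional invariant subvariety of tori with marked points
$$x-u,\quad x,\quad x+u,\quad y-v,\quad y,\quad y+v.$$
On $\mathbb C/(\mathbb Z+i\mathbb Z)$, take $x=0$, $y=2i/5$ and $u=v=i/10$.

Let $\mathbf C_1$ be the two horizontal cylinders between $x-u$ and $x+u$. Let $\mathbf C_2$ be the two between $y-v$ and $y+v$. These are subequivalence classes of simple cylinders, with disjoint closures. Collapsing them imposes $u=0$ and $v=0$ respectively. So they form a generic diamond with base $\mathcal H(0,0)$.

On $X_1$ the marked points are $x$, $y$ and $y\pm v$. The quotient by $z\mapsto 2y-z$ sends $y$ to a pole and the others to two free marked points. So $\mathcal M_1$ is a full locus of double covers of $\mathcal Q(-1^4,0,0)$. The closure of $\mathbf C_2$ is the preimage of a closed simple envelope. The same holds on $X_2$, using $z\mapsto 2x-z$. Thus Assumption PI holds.

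Suppose $\mathcal M$ were a full locus of covers. The surfaces covered have no zeros, so they are tori or pillowcases with free marked points. Fix the underlying surface and move these points with independent velocities $e_1,e_2,e_3$, holding one point still in the torus case. Each marked point of $X$ then has velocity in
$$\{0,\pm e_1,\pm e_2,\pm e_3\}.$$
In this set, only $0$ is the midpoint of two other elements. But our six velocities are distinct, and those of $x$ and $y$ are both such midpoints. This is a contradiction. ∎

### 7.1. Open problems

**Problem 7.1.** Does Theorem 1.1 hold for every connected base of rank at least two? The constant $34$ comes from the window in Proposition 6.4, and we have not tried to optimize it.

**Problem 7.2.** Extend Theorem 1.1 to disconnected bases. This would bear on the first exceptional case of [AW24, Theorem 8.2].
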